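\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\cZ}{\mathsf{Z}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
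\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}

\title[The dynamic $\Phi^4$ model in the plane]{A short proof of global well-posedness for the dynamic $\Phi^4$ model in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mourrat and Weber that the dynamic $\Phi^4$ model is globally well-posed in the plane. After a cut-off in space, adding a large mass to both sides of the equation lets one Picard iteration cover an arbitrary time interval. One linear estimate then removes the cut-off and gives uniqueness.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The purpose of this paper is to give a simple construction of the unique global solution of
\begin{equation}
\label{e:eqX}
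\left\{
\begin{array}{l}
\dr_t X = \Delta X - X^{:3:} + aX + \xi \qquad \text{on } \R_+ \times \R^2, \\
X(0,\cdot) = X_0.
\end{array}
\right.
\end{equation}
In this equation $\xi$ is a space-time white noise, $a \in \R$, and $X^{:3:}$ is the Wick-renormalised cube. The datum $X_0$ is a distribution that may grow at infinity. Equation \eqref{e:eqX} is the Langevin dynamics of the Euclidean $\Phi^4_2$ field.

Da Prato and Debussche \cite{DPD} solved \eqref{e:eqX} on the torus by subtracting the solution of the stochastic heat equation. The remainder satisfies an equation of the form
\begin{equation}
\label{e:eqY}
(\dr_t - \Delta) Y = -Y^3 + A_2 Y^2 + A_1 Y + A_0, \qquad Y_0 = 0,
\end{equation}
whose coefficients are random distributions of slightly negative regularity. In the plane they are also unbounded at infinity. Global well-posedness in this case is due to Mourrat and Weber \cite{MW}. They combine a local theory on the torus with $L^p$ energy estimates, let the torus grow using compactness, and prove uniqueness in Besov spaces with stretched exponential weights.

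Gubinelli and Hofmanov\'a \cite{GH} later replaced the $L^p$ estimates by a weighted maximum principle, applied after splitting the equation into a system. They obtain existence by compactness, and uniqueness by an energy estimate with exponential weights. Moinat and Weber \cite{MoW} found a priori bounds that are local in space and time, and Chevyrev and Gubinelli \cite{CG} derived such bounds from a general scaling argument. The most concise treatment of the planar theorem that we know is that of Bauerschmidt, Dagallier and Weber \cite[Section~2]{BDW}. It proves an a priori bound by the method of \cite{MoW}, extracts a limit of periodic solutions, and relies on \cite{MW} for the periodic theory and for uniqueness. A similar scheme is used in three dimensions in \cite{DHYZ}.

\smallskip

The proof below uses no continuation of local solutions, no energy estimate, no compactness argument, no periodisation and no exponentially weighted Besov space. It has two steps. Suppose first that the coefficients are bounded in space, and write \eqref{e:eqY} as
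\begin{equation}
\label{e:idea}
(\dr_t - \Delta + \la^2) Y = (\la^2 Y - Y^3) + (A_2 Y^2 + A_1 Y + A_0).
\end{equation}
If $|Y| \le \la$, then $|\la^2 Y - Y^3| \le \la^3/2$. Inverting the operator on the left divides the supremum norm by $\la^2$, so the first bracket contributes at most $\la/2$. The second one contributes much less when $\la$ is large. The Picard map of \eqref{e:idea} therefore preserves a bounded set over the whole interval $[0,T]$. This produces a global solution, together with a bound that is polynomial in the size of the coefficients.

The second step is a locality estimate. If two solutions have the same coefficients on a box of radius $r$, and everything is of size at most $N$ there, then at the centre they differ by at most $2^{-r} e^{CN^8}$. In our application $N$ is a very small power of $r$. Hence the solutions with cut-off coefficients form a Cauchy sequence, and the solution in the plane is unique.

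\smallskip

The ingredients have clear precedents. Adding a linear term to both sides, so that the iteration preserves an interval, is the starting point of the classical monotone method; see Sattinger \cite{Sat}. Our observation is that, for the cubic, the interval is preserved with enough room to absorb the distributional terms. Working at a length scale inverse to the size of the solution is also the principle of \cite{MoW,CG}. Zhang, Zhu and Zhu \cite{ZZZ} use a large damping term, and localisation to unweighted spaces, to obtain polynomial bounds for linear singular equations. Norms with an exponential factor in time go back to Bielecki \cite{Bie}, and appear for singular equations in \cite{BB}. The locality estimate is a pathwise form of the propagation speed estimates familiar from lattice spin systems; see \cite{BDW,DG} for such estimates for $\Phi^4_2$. It takes the place of the arguments with varying weights in \cite{HL,MW}. The material of Sections~\ref{s:holder} to \ref{s:wick} is standard.

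\subsection{Statement of the main result}

Let $K_t(x) = (4\pi t)^{-1} e^{-|x|^2/4t}$ be the heat kernel. For $n = 1,2,3$ and a Schwartz function $\psi$, consider the multiple Wiener integral
\begin{equation}
\label{e:wiener}
\cZ^{:n:}_t(\psi) = \int_{([0,t] \times \R^2)^n} \Big( \psi, \prod_{j=1}^n K_{t-\tau_j}(\cdot - y_j) \Big) \, \xi(\d \tau_1, \d y_1) \cdots \xi(\d \tau_n, \d y_n).
\end{equation}
We use the continuous modifications given by Lemma~\ref{l:wick}, and write $\cZ = \cZ^{:1:}$. Let $V_t = e^{t\Delta} X_0$ and $\mathfrak{c}(t) = (8\pi)^{-1} \log(1/t)$. As in \cite{MW}, the solution of the stochastic heat equation started from $X_0$ and its Wick powers are
\begin{equation}
\label{e:defZ}
\begin{gathered}
Z = \cZ + V, \qquad Z^{:2:} = \cZ^{:2:} + 2 \cZ V + V^2 - \mathfrak{c}, \\
Z^{:3:} = \cZ^{:3:} + 3 \cZ^{:2:} V + 3 \cZ V^2 + V^3 - 3 \mathfrak{c} Z.
\end{gathered}
\end{equation}
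For a triple $A = (A_0,A_1,A_2)$, we set
$$
Q_A(Y) = A_2 Y^2 + A_1 Y + A_0, \qquad \Psi_A(Y) = -Y^3 + Q_A(Y).
$$
By definition, $X = Z + Y$ solves \eqref{e:eqX} when
\begin{equation}
\label{e:mild}
Y_t = \int_0^t e^{(t-\tau)\Delta} \, \Psi_A(Y)_\tau \, \d \tau \qquad (t \ge 0)
\end{equation}
holds with the coefficients
\begin{equation}
\label{e:defA}
A_0 = aZ - Z^{:3:}, \qquad A_1 = a - 3 Z^{:2:}, \qquad A_2 = -3Z.
\end{equation}

Let $|x|_* = (1+|x|^2)^{1/2}$ and $w(x) = |x|_*^{-\si}$, and let $(\de_k)_{k \ge -1}$ be the Littlewood--Paley blocks. The space $\hB^{s,\si}_{q,\infty}$ is the closure of $C^\infty_c$, among tempered distributions, for the norm
$$
\|f\|_{\hB^{s,\si}_{q,\infty}} = \sup_{k \ge -1} 2^{ks} \, \|\de_k f\|_{L^q(w(x) \d x)}.
$$
The following is \cite[Theorem~1.1]{MW}, with explicit conditions on $\al$ and $p$.

\begin{thm}[Global existence and uniqueness]
\label{t:main}
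Let $0 < \be < 2$ and $\si > 2$, and assume that
\begin{equation}
\label{e:param}
\ka = \frac{\min(\be, 2-\be)}{50}, \qquad 0 < \al \le \frac{\ka}{10}, \qquad \max\Big( \frac{10}{\ka}, \, 200(\si+2) \Big) < p < \infty.
\end{equation}
Let $X_0 \in \hB^{-\al,\si}_{3p,\infty}$. Almost surely, equation \eqref{e:mild} with the coefficients \eqref{e:defA} has exactly one solution $Y \in C(\R_+, \hB^{\be,\si}_{p/9,\infty})$.
\end{thm}

\begin{rem}
The condition $\be > 0$ is implicit in \cite{MW}, since the products in $\Psi_A(Y)$ are not defined without it. Existence in the spaces with $\be \le 0$ follows by inclusion.
\end{rem}

\begin{rem}
No numerical exponent below has been optimised. The methods of \cite{GH,MoW,CG} also give bounds that are independent of the initial datum. Such bounds are not part of Theorem~\ref{t:main}, and we do not prove them.
\end{rem}

\subsection{Organisation of the paper}

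Section~\ref{s:holder} recalls the textbook facts that we use and records a Schauder estimate with mass. Section~\ref{s:weights} compares the weighted norms with local H\"older norms, and Section~\ref{s:wick} bounds the coefficients \eqref{e:defA}. The two steps described above are carried out in Sections~\ref{s:picard} and \ref{s:locality}, which can be read directly after Section~\ref{s:holder}. We deduce existence in Section~\ref{s:exist} and uniqueness in Section~\ref{s:unique}.

\subsection{Notation}

We fix $T > 0$ and parameters as in \eqref{e:param}, and set
$$
\ga = 2\ka, \qquad b = 2 - 4\ka.
$$
Thus $\ka \le 1/50$ and $\ga < \be < b$. Constants, including those implicit in $\ls$, may depend on $T$, on $a$ and on the indices of the spaces involved. Any other dependence is indicated.

We have $\de_k f = \eta_k \star f$ for Schwartz functions $\eta_k$, with $\eta_k = 2^{2k} \eta_0(2^k \cdot)$ for $k \ge 0$. The spectra of $\eta_{-1}$ and $\eta_0$ lie in $\{|\zeta| \le 4/3\}$ and $\{3/4 \le |\zeta| \le 8/3\}$ respectively.

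We fix $\ph \in C^\infty_c((-1,1)^2)$ whose translates $\ph_z = \ph(\cdot - z)$, $z \in \Z^2$, sum to $1$. For $x \in \Z^2$ and an integer $r \ge 0$, let
$$
\Lambda_{x,r} = \{z \in \Z^2 : |z-x|_\infty \le r\}, \qquad \chi_{x,r} = \sum_{z \in \Lambda_{x,r}} \ph_z.
$$
Each derivative of $\chi_{x,r}$ is bounded uniformly in $x$ and $r$. If $r \ge 1$ and $z \in \Lambda_{x,r-1}$, then $\chi_{x,r} = 1$ near the support of $\ph_z$.

\section{H\"older spaces and the massive heat flow}
\label{s:holder}

Let $\cC^s$ be the space of tempered distributions such that $\|f\|_s = \sup_k 2^{ks} \|\de_k f\|_{L^\infty}$ is finite. We use the following facts from \cite[Chapter~2]{BCD}; see in particular Lemmas~2.1 and 2.4 and Theorems~2.82 and 2.85 there. The spaces $\cC^s$ decrease with $s$, derivatives map $\cC^s$ continuously to $\cC^{s-1}$, and $\|f\|_0 \ls \|f\|_{L^\infty} \ls \|f\|_s$ for $s > 0$. If $f$ has spectrum in a ball of radius $R$, then $\|f\|_{L^\infty} \ls R^{2/q} \|f\|_{L^q}$ (Bernstein's inequality). For $s \le s'$,
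\begin{align}
\|f\|_{(1-\rho)s + \rho s'} & \le \|f\|_s^{1-\rho} \, \|f\|_{s'}^{\rho} && (0 \le \rho \le 1), \label{e:interp} \\
\|fg\|_s & \ls \|f\|_s \, \|g\|_{s'} && (s + s' > 0), \label{e:mult} \\
\|e^{t\Delta} f\|_{s'} & \ls t^{-\frac{s'-s}{2}} \, \|f\|_s && (0 < t \le T). \label{e:heat}
\end{align}

Solutions will be measured in $\cE^s = C([0,T],\cC^s)$. Coefficients and right-hand sides will be measured in the space $\cF^s$ of continuous maps $(0,T] \to \cC^s$ for which the second of the following norms is finite:
$$
\|u\|_{\cE^s} = \sup_{0 \le t \le T} \|u_t\|_s, \qquad \|f\|_{\cF^s} = \sup_{0 < t \le T} t^\ka \|f_t\|_s.
$$
The norm of a triple is the largest norm of its entries. We write $u \in \cE^s_\loc$ if $\ph_z u \in \cE^s$ for every $z$, and define $\cF^s_\loc$ likewise. Products are defined locally through \eqref{e:mult}. In particular, $\Psi_A(Y) \in \cF^{-\ka}_\loc$ whenever $A \in \cF^{-\ka}_\loc$ and $Y \in \cE^\ga_\loc$.

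Let $\la \ge 0$, $u \in \cE^s_\loc$ and $f \in \cF^s_\loc$. The equation $(\dr_t - \Delta + \la^2) u = f$ always includes the initial condition $u_0 = 0$, and means that
\begin{equation}
\label{e:weak}
(u_t,\psi) = \int_0^t \big[ (u_\tau, \Delta \psi - \la^2 \psi) + (f_\tau,\psi) \big] \, \d \tau \qquad (\psi \in C^\infty_c, \ t \le T).
\end{equation}
If $\|\ph_z u\|_{\cE^s}$ and $\|\ph_z f\|_{\cF^s}$ grow at most polynomially in $z$, this is equivalent to Duhamel's formula
\begin{equation}
\label{e:duhamel}
u = G_\la f, \qquad \text{where} \quad (G_\la f)_t = \int_0^t e^{(t-\tau)(\Delta - \la^2)} f_\tau \, \d \tau.
\end{equation}
Indeed, \eqref{e:weak} then extends to Schwartz functions, and \eqref{e:duhamel} follows by differentiating $\tau \mapsto (u_\tau, e^{(t-\tau)(\Delta - \la^2)} \psi)$. The converse follows from Fubini's theorem.

By a \emph{solution with coefficients $A \in \cF^{-\ka}_\loc$} we mean an element $Y \in \cE^\ga_\loc$ such that $(\dr_t - \Delta) Y = \Psi_A(Y)$. When the local norms of $A$ and $Y$ grow at most polynomially, this is the same as \eqref{e:mild} on $[0,T]$.

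\begin{lem}[Schauder estimate with mass]
\label{l:schauder}
Let $s \le s'$ be such that $\theta = 2 - 2\ka - (s'-s)$ is positive. Uniformly over $\la \ge 0$,
$$
\|G_\la f\|_{\cE^{s'}} \ls (1+\la)^{-\theta} \, \|f\|_{\cF^s}.
$$
\end{lem}

\begin{proof}
For $0 < t \le T$ we have $e^{-\la^2 t} \ls (1+\la)^{-\theta} t^{-\theta/2}$. By \eqref{e:heat},
$$
\|(G_\la f)_t\|_{s'} \ls (1+\la)^{-\theta} \, \|f\|_{\cF^s} \int_0^t (t-\tau)^{\ka - 1} \tau^{-\ka} \, \d \tau,
$$
and the integral is finite and independent of $t$. The same argument bounds $G_\la f$ in $\cC^{s''}$ for some $s'' > s'$. By \eqref{e:weak}, $G_\la f$ is continuous in time with values in $\cC^{s-2}$. Continuity in $\cC^{s'}$ now follows from \eqref{e:interp}.
\end{proof}

\section{Weighted norms and local norms}
\label{s:weights}

The weighted spaces serve only to state the assumption and the conclusion of Theorem~\ref{t:main}. In this section we express them in terms of the local norms $\|\ph_z f\|_s$. This is an elementary version of the localisation principle of \cite[Section~2.4.7]{Tri}.

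Let $\ell^q_w$ be the space of sequences on $\Z^2$ with norm $(\sum_z |u_z|^q w(z))^{1/q}$. It contains the constants, since $\si > 2$. Jensen's inequality and the bound $w(y) \ls |y-z|_*^\si \, w(z)$ show that for $1 \le q < \infty$ and $n > \si + 2$,
\begin{equation}
\label{e:conv}
\int_{\R^2} \Big( \sum_z |y-z|_*^{-n} \, |u_z| \Big)^q w(y) \, \d y \ls \sum_z |u_z|^q \, w(z).
\end{equation}
The same holds with a sum over $y \in \Z^2$ in place of the integral.

\begin{lem}[Off-diagonal decay]
\label{l:off}
Fix $s \le s'$ and $n > 0$. Uniformly over $k \ge -1$, $y \in \R^2$, $x,z \in \Z^2$ and $0 < t \le T$,
\begin{align}
|\de_k(\ph_z f)(y)| & \ls 2^{-ks} \, |y-z|_*^{-n} \, \|\ph_z f\|_s, \label{e:off1} \\
\|\ph_x \, e^{t\Delta}(\ph_z f)\|_{s'} & \ls t^{-\frac{s'-s}{2}} \, |x-z|_*^{-n} \, \|\ph_z f\|_s. \label{e:off2}
\end{align}
\end{lem}

\begin{proof}
If $|y-z|_\infty \le 3$, then \eqref{e:off1} holds by definition of the norm. If $|x-z|_\infty \le 3$, then \eqref{e:off2} follows from \eqref{e:mult} and \eqref{e:heat}.

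Now let $|y-z|_\infty > 3$. For a Schwartz function $h$, we have
$$
h \star (\ph_z f)(y) = (\ph_z f, \chi_{z,1} \, h(y - \cdot)).
$$
This is bounded by $C\|\ph_z f\|_s$ times the supremum of finitely many derivatives of $h$ over $y - z + [-2,2]^2$. That square is at distance at least $|y-z|_\infty/3$ from the origin. On it, each derivative of $\eta_k$ is $O(2^{-ks} |y-z|_*^{-n})$, and each derivative of $K_t$ is $O(|y-z|_*^{-n})$ uniformly over $t \le T$. Taking $h = \eta_k$ gives \eqref{e:off1}. Taking for $h$ the kernel $K_t$ and its derivatives, with $y$ in the support of $\ph_x$, gives \eqref{e:off2}.
\end{proof}

Summing \eqref{e:off1} over $z$, we find that uniformly over $x$ and $r$,
\begin{equation}
\label{e:patch}
\|\chi_{x,r} f\|_s \ls \max_{z \in \Lambda_{x,r}} \|\ph_z f\|_s.
\end{equation}

\begin{prop}[Comparison of norms]
\label{p:compare}
Let $1 \le q < \infty$ and $s' < s - 2/q$. For every tempered distribution $f$,
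$$
\big\| (\|\ph_z f\|_{s'})_z \big\|_{\ell^q_w} \ls \|f\|_{\hB^{s,\si}_{q,\infty}} \ls \big\| (\|\ph_z f\|_{s})_z \big\|_{\ell^q_w}.
$$
\end{prop}

\begin{proof}
The second inequality follows from $f = \sum_z \ph_z f$, \eqref{e:off1} and \eqref{e:conv}.

For the first one, choose a Schwartz function $\psi$ with spectrum in $\{|\zeta| \le 1/2\}$ and with no zero in $[-1,1]^2$, and let $\psi_z = \psi(\cdot - z)$. The spectrum of $\psi_z \de_k f$ lies in $\{2^{k-2} \le |\zeta| \le 2^{k+2}\}$ if $k \ge 0$, and in $\{|\zeta| \le 2\}$ if $k = -1$. Since $\ph/\psi \in C^\infty_c$, \eqref{e:mult} and Bernstein's inequality give
$$
\|\ph_z \de_k f\|_{s'} \ls \|\psi_z \de_k f\|_{s'} \ls 2^{ks'} \|\psi_z \de_k f\|_{L^\infty} \ls 2^{k(s' + 2/q)} \|\psi_z \de_k f\|_{L^q}.
$$
Moreover, $\sum_z w(z) |\psi_z|^q \ls w$. The $\ell^q_w$ norm of the left-hand side is therefore at most $C 2^{k(s' + 2/q - s)} \|f\|_{\hB^{s,\si}_{q,\infty}}$, which is summable over $k$.
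\end{proof}

\begin{rem}
In \cite{MW}, products in weighted spaces are defined by continuous extension from $C^\infty_c$. By the first inequality above and \eqref{e:mult}, those appearing in \eqref{e:defZ} and \eqref{e:mild} agree with our locally defined products.
\end{rem}

\section{Bounds on the Wick powers}
\label{s:wick}

This section contains all the probability in the paper. Its goal is the following bound.

\begin{prop}[Size of the coefficients]
\label{p:coef}
Almost surely, the triple $A$ defined in \eqref{e:defA} belongs to $\cF^{-\ka}_\loc$, and $(\|\ph_z A\|_{\cF^{-\ka}})_z \in \ell^p_w$.
\end{prop}

We set $\eps = \ka/5$ and first treat the case $X_0 = 0$. We use the isometry for multiple Wiener integrals, and Nelson's estimate that $\E |U|^q \ls (\E U^2)^{q/2}$ for $U$ in a fixed Wiener chaos and $q \ge 2$; see \cite[Chapter~1]{Nua}. We also use Kolmogorov's criterion \cite[Theorem~I.2.1]{RY}: if a Banach-valued process on $[0,T]$ satisfies $U_0 = 0$ and $\E \|U_t - U_\tau\|^q \le C |t-\tau|^{1+c}$ with $c > 0$, then it has a continuous modification, and $\E \sup_t \|U_t\|^q$ is bounded in terms of $C$, $c$, $q$ and $T$.

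\begin{lem}[Zero initial datum]
\label{l:wick}
For $n = 1,2,3$, the process $\cZ^{:n:}$ has a modification in $\cE^{-\eps}_\loc$, and $\sup_z \E \|\ph_z \cZ^{:n:}\|_{\cE^{-\eps}}^q < \infty$ for every $1 \le q < \infty$.
\end{lem}

\begin{proof}
Let $\nu = \eps/5$. We may assume that $q > 2/\nu$. By the isometry,
$$
\E \big[ \cZ^{:n:}_t(\psi) \, \cZ^{:n:}_\tau(\psi) \big] = n! \iint \psi(x) \psi(y) \, \mathscr{K}_{t,\tau}(x-y)^n \, \d x \, \d y,
$$
where $\mathscr{K}_{t,\tau} = \frac12 \int_{|t-\tau|}^{t+\tau} K_\ell \, \d \ell$. Since $K_\ell(x) \ls \ell^{\nu-1} |x|^{-2\nu}$, for $t,\tau \le T$ we have
$$
0 \le \mathscr{K}_{t,\tau}(x) \ls |x|^{-2\nu}, \qquad |\mathscr{K}_{t,t}(x) - \mathscr{K}_{t,\tau}(x)| \ls |t-\tau|^\nu |x|^{-2\nu}.
$$
Consequently,
\begin{equation}
\label{e:var}
\E \big| \cZ^{:n:}_t(\psi) - \cZ^{:n:}_\tau(\psi) \big|^2 \ls |t-\tau|^\nu \iint \frac{|\psi(x)| \, |\psi(y)|}{|x-y|^{2n\nu}} \, \d x \, \d y.
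\end{equation}
Taking $\tau = 0$, we see that the values of $\cZ^{:n:}_t$ on the Hermite functions almost surely grow at most polynomially. Their Hermite series realises $\cZ^{:n:}_t$ as a random tempered distribution.

For $\psi = \eta_k(x - \cdot)$, the right-hand side of \eqref{e:var} is $O(|t-\tau|^\nu 2^{6\nu k})$ by scaling. We bound the supremum over $k$ by a sum, and use Nelson's estimate and the integrability of $w$, to get
$$
\E \|\cZ^{:n:}_t - \cZ^{:n:}_\tau\|^q_{\hB^{-4\nu,\si}_{q,\infty}} \ls \sum_{k \ge -1} 2^{-4\nu kq} \, 2^{3\nu kq} \, |t-\tau|^{\nu q/2} \ls |t-\tau|^{\nu q/2}.
$$
Since $-\eps < -4\nu - 2/q$, Proposition~\ref{p:compare} yields
$$
\E \|\ph_z (\cZ^{:n:}_t - \cZ^{:n:}_\tau)\|_{-\eps}^q \ls |t-\tau|^{\nu q/2}
$$
for $z = 0$. By translation invariance, this holds uniformly over $z$. It also holds for a slightly smaller $\eps$, so these variables take values in a separable space, the closure of $C^\infty_c$ in $\cC^{-\eps}$. As $\nu q/2 > 1$, Kolmogorov's criterion applies to each $\ph_z \cZ^{:n:}$. The sum over $z$ of the resulting modifications has the required properties.
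\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:coef}]
Let
$$
u_z = \max_{n = 1,2,3} \|\ph_z \cZ^{:n:}\|_{\cE^{-\eps}}, \qquad v_z = \sup_{0 < t \le T} t^{3\eps/2} \, \|\chi_{z,1} V_t\|_{2\eps}.
$$
By Lemma~\ref{l:wick}, $\sum_z u_z^{3p} w(z)$ has finite expectation, so $u \in \ell^{3p}_w$ almost surely. By \eqref{e:param} we have $\al + 2/(3p) < \eps$, so Proposition~\ref{p:compare} gives $(\|\ph_z X_0\|_{-\eps})_z \in \ell^{3p}_w$. Writing $V_t = \sum_z e^{t\Delta}(\ph_z X_0)$, we deduce from \eqref{e:off2} and \eqref{e:conv} that $v \in \ell^{3p}_w$.

After multiplying \eqref{e:defZ} by $\ph_z$, we can replace each factor $V$ by $\chi_{z,1} V$. Since $|\mathfrak{c}(t)| \ls t^{-\eps}$, \eqref{e:mult} gives
$$
\|\ph_z A_t\|_{-\eps} \ls t^{-5\eps} (1 + u_z + v_z)^3.
$$
The map $t \mapsto \ph_z A_t$ is continuous for $t > 0$, because $V$ and $\mathfrak{c}$ are smooth there. As $5\eps = \ka$, the proposition follows.
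\end{proof}

\section{Construction of solutions with bounded coefficients}
\label{s:picard}

The goal of this section is to solve \eqref{e:eqY} on all of $[0,T]$ when the coefficients are bounded in space. This is the only place where the sign of the cubic term is used.

\begin{thm}[Global Picard iteration]
\label{t:picard}
Let $M \ge 1$ and $\|A\|_{\cF^{-\ka}} \le M$. There exists a solution $Y \in \cE^b$ with coefficients $A$ such that $\|Y\|_{\cE^b} \ls M^6$.
\end{thm}

Here and in the next section we use the identity $\Psi_A(Y) - \Psi_A(Y') = W (Y - Y')$, where
\begin{equation}
\label{e:defW}
W = -(Y^2 + YY' + Y'^2) + A_2 (Y + Y') + A_1.
\end{equation}

\begin{proof}
Since $2 - 5\ka \ge 19/10$, Lemma~\ref{l:schauder} gives
\begin{equation}
\label{e:gain}
\|G_\la f\|_{\cE^\ga} \ls \la^{-19/10} \, \|f\|_{\cF^{-\ka}} \qquad (\la \ge 1).
\end{equation}
Let $\la = (C_0 M)^2$, for a constant $C_0 \ge 1$ to be chosen. We consider the map
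$$
\Gamma Y = G_\la(\la^2 Y - Y^3) + G_\la Q_A(Y)
$$
on the non-empty closed set
$$
\mathscr{B} = \big\{ Y \in \cE^\ga \ : \ |Y| \le \la \text{ on } [0,T] \times \R^2, \quad \|Y\|_{\cE^\ga} \le \la^{6/5} \big\}.
$$

\smallskip

\noindent \emph{Step 1.} We show that $\Gamma$ maps $\mathscr{B}$ into itself. Let $Y \in \mathscr{B}$. Since $|y - y^3| \le 1/2$ on $[-1,1]$, we have $|\la^2 Y - Y^3| \le \la^3/2$. The heat kernel is a probability density and $\int_0^\infty e^{-\la^2 t} \, \d t = \la^{-2}$. Together with \eqref{e:gain}, this yields
$$
|G_\la(\la^2 Y - Y^3)| \le \frac{\la}{2}, \qquad \|G_\la(\la^2 Y - Y^3)\|_{\cE^\ga} \ls \la^{11/10}.
$$
By \eqref{e:mult}, $\|Q_A(Y)\|_{\cF^{-\ka}} \ls M \la^{12/5}$. Hence, by \eqref{e:gain} again,
$$
\|G_\la Q_A(Y)\|_{\cE^\ga} \ls M \la^{1/2} = \la/C_0.
$$
The $\cE^\ga$ norm controls the supremum norm. For a constant $C$ independent of $C_0$ and $M$, we thus have
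$$
|\Gamma Y| \le \frac{\la}{2} + \frac{C \la}{C_0}, \qquad \|\Gamma Y\|_{\cE^\ga} \le C \la^{11/10}.
$$
Since $\la \ge C_0^2$, we can fix $C_0$ independently of $M$ so that $\Gamma Y \in \mathscr{B}$.

\smallskip

\noindent \emph{Step 2.} We show that $\Gamma$ is a contraction of $\mathscr{B}$ for the equivalent norm $\|e^{-\mu^2 t} Y\|_{\cE^\ga}$, if $\mu$ is large. For $Y, Y' \in \mathscr{B}$,
$$
e^{-\mu^2 t} (\Gamma Y - \Gamma Y') = G_{\sqrt{\la^2 + \mu^2}} \big[ (\la^2 + W) \, e^{-\mu^2 t} (Y - Y') \big],
$$
and $\|\la^2 + W\|_{\cF^{-\ka}} \ls \la^3$. By \eqref{e:mult} and \eqref{e:gain}, the Lipschitz constant of $\Gamma$ is at most $C \la^3 \mu^{-19/10}$, which is less than $1$ for large $\mu$.

\smallskip

\noindent \emph{Step 3.} Let $Y \in \mathscr{B}$ be the fixed point of $\Gamma$. It satisfies \eqref{e:idea}. Cancelling $\la^2 Y$, we see that it is a solution with coefficients $A$, and so $Y = G_0 \Psi_A(Y)$. As $2 - 2\ka - (b + \ka) = \ka > 0$, Lemma~\ref{l:schauder} gives
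\[
\|Y\|_{\cE^b} \ls \|\Psi_A(Y)\|_{\cF^{-\ka}} \ls \la^3 + M \la^{12/5} \ls M^6. \qedhere
\]
\end{proof}

\section{A locality estimate}
\label{s:locality}

We now show that a solution depends very little on what happens far away.

\begin{prop}[Locality]
\label{p:local}
There exists $C < \infty$ such that the following holds. Let $Y, Y'$ be solutions with coefficients $A, A'$. Let $x \in \Z^2$, let $r \ge 0$ be an integer, and let $N \ge 1$. Assume that for every $z \in \Lambda_{x,r}$,
$$
\ph_z A = \ph_z A' \qquad \text{and} \qquad \|\ph_z A\|_{\cF^{-\ka}}, \ \|\ph_z Y\|_{\cE^\ga}, \ \|\ph_z Y'\|_{\cE^\ga} \le N.
$$
Then
$$
\|\ph_x (Y - Y')\|_{\cE^\ga} \le 2^{-r} e^{C N^8}.
$$
\end{prop}

\begin{proof}
For $\mu \ge 1$, let $D = e^{-\mu^2 t} (Y - Y')$ and $d_z = \|\ph_z D\|_{\cE^\ga}$. If $|z - x|_\infty < r$, then with $W$ as in \eqref{e:defW},
$$
(\dr_t - \Delta + \mu^2)(\ph_z D) = \ph_z W D - 2 \nabla \cdot (D \nabla \ph_z) + D \Delta \ph_z.
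$$
The right-hand side does not change if $Y$, $Y'$ and $D$ are multiplied by $\chi_{z,1}$. By \eqref{e:mult}, and since $\ga - 1 \le -\ka$, its norm in $\cF^{\ga-1}$ is at most $C N^2 \|\chi_{z,1} D\|_{\cE^\ga}$. Both sides have compact support in space, so \eqref{e:duhamel} applies. Lemma~\ref{l:schauder}, with $\theta = 1 - 2\ka \ge 1/2$, gives a constant $C_1 \ge 1$ such that
$$
d_z \le C_1 \, \mu^{-1/2} N^2 \max_{z' \in \Lambda_{z,1}} d_{z'}.
$$
We take $\mu = (2 C_1 N^2)^2$, so that the factor before the maximum is $1/2$. Iterating $r$ times from $z = x$, we get
$$
d_x \le 2^{-r} \max_{z \in \Lambda_{x,r}} d_z \le 2^{-r} \cdot 2N.
$$
Finally, $\|\ph_x(Y - Y')\|_{\cE^\ga} \le e^{\mu^2 T} d_x$ and $\mu^2 = 16 C_1^4 N^8$.
\end{proof}

\section{Existence of solutions in the plane}
\label{s:exist}

In this section we cut the coefficients off outside a box and let the box grow. Allowing an arbitrary centre for the box gives a bound on the solution near each point in terms of the coefficients seen from that point.

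\begin{thm}[Slowly growing coefficients]
\label{t:exist}
Let $A \in \cF^{-\ka}_\loc$ be such that
$$
m(x) = \sup_{z \in \Z^2} \frac{1 + \|\ph_z A\|_{\cF^{-\ka}}}{|z-x|_*^{1/200}}
$$
is finite for every $x \in \Z^2$, and let $\ga \le s < b$. There exists a solution $Y \in \cE^s_\loc$ with coefficients $A$ such that, uniformly over $x \in \Z^2$,
$$
\|\ph_x Y\|_{\cE^s} \ls m(x)^8.
$$
\end{thm}

\begin{proof}
Fix $x$ and write $m = m(x) \ge 1$. For $r \ge 1$, \eqref{e:patch} gives $\|\chi_{x,r} A\|_{\cF^{-\ka}} \ls m \, r^{1/200}$. Theorem~\ref{t:picard} thus provides a solution $Y^{x,r}$ with coefficients $\chi_{x,r} A$ such that
\begin{equation}
\label{e:cutoff}
\|Y^{x,r}\|_{\cE^b} \ls m^6 \, r^{3/100}.
\end{equation}

\smallskip

\noindent \emph{Step 1.} We show that $\ph_x Y^{x,r}$ converges in $\cE^s$ to a limit of norm at most $C m^8$. Proposition~\ref{p:local} applies to $Y^{x,r}$ and $Y^{x,r+1}$ on $\Lambda_{x,r-1}$, with $N = C m^6 r^{3/100}$. It gives
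$$
\|\ph_x (Y^{x,r+1} - Y^{x,r})\|_{\cE^\ga} \le 2^{1-r} \exp\big( C m^{48} r^{1/4} \big).
$$
Let $r_0 = \lceil C_2 m^{64} \rceil$. For $r \ge r_0$ we have $m^{48} r^{1/4} \le C_2^{-3/4} r$. If the constant $C_2$ is large enough, the right-hand side above is then at most $2^{1 - r/2}$. For these $r$, the $\cE^b$ norm of the same increment is at most $Cr$, by \eqref{e:cutoff}. By \eqref{e:interp}, its $\cE^s$ norm is at most $C r 2^{-cr}$ for some $c > 0$. Hence $\ph_x Y^{x,r}$ converges in $\cE^s$, and the norm of the limit is at most
$$
\|\ph_x Y^{x,r_0}\|_{\cE^s} + C \ls m^6 \, r_0^{3/100} \ls m^{6 + 192/100} \le m^8.
$$

\smallskip

\noindent \emph{Step 2.} We show that the centre does not matter in the limit. For $r > |x|_\infty$, Proposition~\ref{p:local} applies to $Y^{x,r}$ and $Y^{0,r}$ on $\Lambda_{x, r - 1 - |x|_\infty}$, with $N = C (m(x) + m(0))^6 r^{3/100}$. Since $N^8 = o(r)$ for fixed $x$, we get
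$$
\|\ph_x (Y^{x,r} - Y^{0,r})\|_{\cE^\ga} \xrightarrow[r \to \infty]{} 0.
$$
Therefore $Y^{0,r}$ converges in $\cE^\ga_\loc$ to some $Y$, and for every $x$, $\ph_x Y$ is the limit found in Step 1. By \eqref{e:mult}, $\Psi_{\chi_{0,r} A}(Y^{0,r})$ converges to $\Psi_A(Y)$ in $\cF^{-\ka}_\loc$. Passing to the limit in \eqref{e:weak} shows that $Y$ is a solution with coefficients $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, existence up to time $T$]
We work on the event of Proposition~\ref{p:coef}. Since $p/200 > \si + 2$, the discrete form of \eqref{e:conv} with $q = 1$ gives
$$
\sum_x m(x)^p \, w(x) \le \sum_{x,z} \big( 1 + \|\ph_z A\|_{\cF^{-\ka}} \big)^p \, |z-x|_*^{-p/200} \, w(x) < \infty.
$$
Choose $s \in (\be,b)$, and let $Y$ be given by Theorem~\ref{t:exist}. As $m^{8p/9} \le m^p$,
\begin{equation}
\label{e:sum}
\sum_x \|\ph_x Y\|_{\cE^s}^{p/9} \, w(x) < \infty.
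\end{equation}
The local norms of $A$ and $Y$ grow at most polynomially, so \eqref{e:mild} holds on $[0,T]$.

It remains to check that $Y \in C([0,T], \hB^{\be,\si}_{p/9,\infty})$. The function $\chi_{0,r} Y_t$ has compact support and lies in $\cC^s$, so its mollifications belong to $C^\infty_c$ and converge to it in $\cC^\be$. Since $w$ is integrable, the norm of $\cC^\be$ controls that of $\hB^{\be,\si}_{p/9,\infty}$. Hence $\chi_{0,r} Y \in C([0,T], \hB^{\be,\si}_{p/9,\infty})$. By Proposition~\ref{p:compare} and \eqref{e:sum},
\[
\sup_{t \le T} \|(1 - \chi_{0,r}) Y_t\|^{p/9}_{\hB^{\be,\si}_{p/9,\infty}} \ls \sum_{|x|_\infty \ge r} \|\ph_x Y\|_{\cE^s}^{p/9} \, w(x) \xrightarrow[r \to \infty]{} 0. \qedhere
\]
\end{proof}

\section{Uniqueness of solutions in the plane}
\label{s:unique}

Uniqueness is the case $A = A'$ of the locality estimate.

\begin{thm}[Uniqueness of slowly growing solutions]
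\label{t:unique}
Let $Y$ and $Y'$ be solutions with the same coefficients $A$. If
$$
\sup_{z \in \Z^2} |z|_*^{-1/10} \big( \|\ph_z A\|_{\cF^{-\ka}} + \|\ph_z Y\|_{\cE^\ga} + \|\ph_z Y'\|_{\cE^\ga} \big) < \infty,
$$
then $Y = Y'$.
\end{thm}

\begin{proof}
Fix $x \in \Z^2$. For $r \ge 1$, Proposition~\ref{p:local} applies on $\Lambda_{x,r}$ with $N = L r^{1/10}$, where $L$ does not depend on $r$. Thus $\|\ph_x(Y - Y')\|_{\cE^\ga} \le 2^{-r} \exp(C L^8 r^{4/5})$, which tends to $0$ as $r \to \infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
On the event of Proposition~\ref{p:coef}, we have $\|\ph_z A\|_{\cF^{-\ka}} = O(|z|_*^{\si/p})$. Let $Y \in C([0,T], \hB^{\be,\si}_{p/9,\infty})$ satisfy \eqref{e:mild}. By \eqref{e:param}, $\ga < \be - 18/p$. Proposition~\ref{p:compare} therefore shows that $Y \in \cE^\ga_\loc$, with $\|\ph_z Y\|_{\cE^\ga} = O(|z|_*^{9\si/p})$. In particular, $Y$ is a solution with coefficients $A$ in the sense of Section~\ref{s:holder}. Since $9\si/p < 1/10$, Theorem~\ref{t:unique} shows that there is at most one such $Y$.

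The conditions \eqref{e:param} do not involve $T$. Almost surely, existence and uniqueness thus hold on $[0,T]$ for every integer $T \ge 1$. By uniqueness these solutions extend one another, and together they form the unique solution in $C(\R_+, \hB^{\be,\si}_{p/9,\infty})$.
\end{proof}

\end{document}
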